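# Spectrum of stochastic evolution operators: Borel summation of the weak noise expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local matrices attached to periodic orbits generate a formal series, in powers of the noise strength, for the spectral determinant of a noisy repeller. We prove that its cycle expansion converges super-exponentially at every order. We then sum the series, for Gaussian noise and all unimodal repellers $a-(a+1)x^k$ with $a>1$ and $k$ even. The series is Borel summable, and its sum is the determinant of an explicit operator: the evolution operator plus its analytic continuation to negative noise strength. The resummed eigenvalues differ from the true ones by exponentially small amounts. For the leading eigenvalue the difference is nonzero, and its phase tends to $-\pi/k$.

## I. Introduction

No chaotic system in the laboratory obeys its deterministic equations exactly. When the neglected influences are weak, one models them by noise and expands quantities such as the escape rate in powers of the noise strength $\sigma$. Like the semiclassical expansions they resemble, these series are expected to diverge. Their coefficients are then useful only if one knows which function they determine, and how that function is related to the measured quantity.

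The coefficients can be computed from the periodic orbits of the noiseless system. Feynman diagrams [1] gave the order $\sigma^2$, and smooth conjugations [2] the order $\sigma^4$. Cvitanović, Søndergaard, Palla, Vattay and Dettmann [3] reached $\sigma^8$ for a quartic map by representing the evolution operator as a matrix along each cycle. They observed super-exponential convergence in the cycle length at each order, a property proved only for the deterministic term [4,5]. They proposed Borel resummation as the next step.

Later work explored the high orders. The late terms of individual traces were related to subdominant saddles in refs. [6,7]. Dettmann [8] carried the leading eigenvalue to order $\sigma^{64}$, fitted the late terms and summed the fit by a principal value Borel integral. The true eigenvalue exceeded this sum by an exponentially small amount, which was also fitted. Dettmann and Howard [9] extended the computation of coefficients to the family of maps studied here. Rigorous results on small random perturbations of hyperbolic systems [10,11] give expansions of eigenvalues to finite order, without summability. We know of no proof that the series of ref. [3] can be summed.

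In this paper we prove that it can, and identify the sum. If $\mathcal L_\sigma$ is the evolution operator, continued analytically in $\sigma$, the Borel sum of the perturbative determinant is

$$
\det\left(1-z(\mathcal L_\sigma+\mathcal L_{e^{-i\pi}\sigma})\right).
$$

Borel sums are known to select complex contours in finite-dimensional integrals [12], and complex eigenvalue problems for anharmonic oscillators [13]. The difficulty here is that a determinant involves integrals of every dimension, so the estimates must be uniform in the cycle length. We obtain them from contours that depend on the point at which the density is evaluated, an idea borrowed from analytic microlocal analysis [14].

After fixing notation, we prove super-exponential convergence at all orders, eq. (6), for general analytic repellers and noise distributions. We then continue the Gaussian operator to complex $\sigma$ and derive a remainder bound, eq. (16), which holds for all cycle lengths and all orders at once. It yields the summation formula (17). Finally we determine the phase of the difference between the true and the resummed leading eigenvalue, eq. (22). For the quartic map the real part of this difference has the sign observed in ref. [8].

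## II. The evolution operator and its spectral determinant

The process $x_{n+1}=f(x_n)+\sigma\xi_n$, with independent standard Gaussian $\xi_n$, transports densities by

$$
(\mathcal L_\sigma\phi)(y)=\int dx\,G_\sigma(y-f(x))\,\phi(x),\qquad G_\sigma(u)=\frac{e^{-u^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}. \tag{1}
$$

Except in Sec. III, the map is

$$
f(x)=a-bx^k,\qquad b=a+1,\quad a>1,\quad k=2,4,6,\dots \tag{2}
$$

Its repeller is a Cantor set in $[-1,1]$ containing both endpoints. Up to an affine change of coordinate, $k=2$ gives all logistic maps with parameter above 4. The quartic map of ref. [3] is $k=4$, $a=3/2$, with $\sigma$ rescaled by a factor of 2.

The inverse branches are $\pm\psi$, and the Perron-Frobenius operator is $P$, where

$$
\psi(w)=\Big(\frac{a-w}{b}\Big)^{1/k},\qquad (P\phi)(w)=-\psi'(w)\big[\phi(\psi(w))+\phi(-\psi(w))\big]. \tag{3}
$$

We use the principal branch. On the cut $w>a$ we take the boundary value from above.

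As in ref. [3], the eigenvalues are the inverse zeros of the spectral determinant

$$
F(z,\sigma)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\operatorname{tr}\mathcal L_\sigma^n\Big)=1-\sum_{n\ge1}Q_n(\sigma)z^n .
$$

The leading eigenvalue $\nu$ gives the escape rate $-\ln\nu$. The local matrix method assigns to each cumulant $Q_n$ a formal series $\sum_jQ_{nj}\sigma^j$.

Below, $C,c>0$ and $0<q<1$ are constants that may change from line to line. They do not depend on $\sigma$, on the cycle length or on the order of the expansion. We always take $0<|\sigma|\le1$.

We need one standard estimate [15]. For a trace class operator $L$ with singular values $s_0\ge s_1\ge\cdots$, the cumulants are $Q_n(L)=(-1)^{n+1}\operatorname{tr}\wedge^nL$. The trace norm of $\wedge^nL$ is $\sum_{m_1<\dots<m_n}s_{m_1}\cdots s_{m_n}$. Summing geometric series gives

$$
s_m(L)\le Cq^m\quad\Longrightarrow\quad |Q_n(L)|\le\|\wedge^nL\|_1\le C^nq^{n^2}. \tag{4}
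$$

Our first task is to obtain a bound of this form for the $Q_{nj}$.

## III. Convergence of the cycle expansion at all orders

In this section the noise may have any distribution with finite moments. The map may be any one-dimensional repeller with complete symbolic dynamics whose finitely many inverse branches $\psi_i$ satisfy the following condition. They are holomorphic near a compact convex set $K\subset\mathbb C$ containing the repeller, and they map $K$ into its interior. For a real analytic map with $|f'|>1$, a thin neighborhood of the interval serves as $K$. For the maps (2), suitable sets are given in Sec. V. The Perron-Frobenius operator is $P\phi=\sum_i\pm\psi_i'\,\phi\circ\psi_i$, with signs that make the weights positive on the real axis.

Let $\mathcal A(K)$ be the Hilbert space of square integrable holomorphic functions on the interior of $K$. Map the unit disk conformally onto that interior. Let $\Omega$ be the image of a smaller concentric disk, large enough that $\Omega$ contains every $\psi_i(K)$. The restriction $J:\mathcal A(K)\to\mathcal A(\Omega)$ is diagonal in the monomial basis of the disk, so $s_m(J)\le q^m$.

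For $\phi\in\mathcal A(\Omega)$, the function $P\phi$ is holomorphic and bounded by $C\|\phi\|$ on a fixed neighborhood of $K$. The weak noise expansion of the evolution operator is $\sum_j\sigma^jT_jJ$, where

$$
T_j=\frac{(-1)^j\langle\xi^j\rangle}{j!}\,\partial^jP:\ \mathcal A(\Omega)\to\mathcal A(K),\qquad \|T_j\|\le C^{j+1}\langle|\xi|^j\rangle . \tag{5}
$$

The bound is Cauchy's estimate.

We first check that this expansion has the same traces as the local matrices. The $\sigma^j$ coefficient of its $n$th power is a sum, over itineraries of length $n$, of operators

$$
S\phi=\sum_{l\le j}c_l\cdot\phi^{(l)}\circ\Psi .
$$

Here the $c_l$ are holomorphic, and $\Psi$ is a composition of inverse branches whose unique fixed point is a periodic point $x_p$. Cauchy's formula writes $S$ as an integral of rank one operators, so

$$
\operatorname{tr}S=\sum_{l\le j}\frac{l!}{2\pi i}\oint\frac{c_l(x)\,dx}{(x-\Psi(x))^{l+1}} .
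$$

This is a residue at $x_p$. It is unchanged if $K$ is replaced by a small disk centered at $x_p$, on which the monomials $(x-x_p)^m$ form an orthogonal basis. Hence $\operatorname{tr}S$ is the diagonal sum of the Taylor matrix of $S$ at $x_p$. That matrix is the $\sigma^j$ coefficient of the product of the one-step Taylor matrices along the cycle, which are the local matrices of ref. [3].

Let $\Pi_n$ be the projection on antisymmetric tensors. Then

$$
Q_{nj}=(-1)^{n+1}\sum_{j_1+\dots+j_n=j}\operatorname{tr}\big[(T_{j_1}\otimes\cdots\otimes T_{j_n})\,J^{\otimes n}\Pi_n\big].
$$

The sum has at most $2^{n+j}$ terms. Hölder's inequality gives $\prod_i\langle|\xi|^{j_i}\rangle\le\langle|\xi|^j\rangle$, and (4) bounds the trace norm of $J^{\otimes n}\Pi_n$. Therefore

$$
|Q_{nj}|\le C^{n+j}\,\langle|\xi|^j\rangle\,q^{n^2}. \tag{6}
$$

*The cycle expansion converges super-exponentially at every order, with one value of $q$ for all orders.* The correction $\nu_j$ to a simple nonzero eigenvalue $\nu_0$ is a smooth function of finitely many derivatives of the entire functions $\sum_nQ_{nl}z^n$, $l\le j$, evaluated at the zero $z=1/\nu_0$. Its error at truncation length $n$ is therefore at most $C_jq^{n^2}$. This is the behavior seen numerically in ref. [3] for $j\le8$.

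## IV. Evolution operator for complex noise strength

We return to (1) and (2). Write $\sigma=|\sigma|e^{i\alpha}$, with $\alpha$ any real number, and define $\mathcal L_\sigma$ by integrating in (1) along the oriented line $e^{i\alpha/k}\mathbb R$. Put

$$
\mathcal M_\sigma=\mathcal L_\sigma+\mathcal L_{e^{-i\pi}\sigma}. \tag{7}
$$

The traces of $\mathcal M_\sigma^n$ are integrals of $\pm\prod_iG_\sigma(x_{i+1}-f(x_i))$ over products of lines. At infinity the exponent is dominated by $-b^2\sum_ix_i^{2k}/2\sigma^2$. The integrals therefore converge, and the lines can be held fixed when $\alpha$ varies slightly. Hence the cumulants $Q_n^B(\sigma)$ of $\mathcal M_\sigma$ are holomorphic in $\sigma$. Complex conjugation turns $\mathcal L_\sigma$ into $\mathcal L_{\bar\sigma}$, so

$$
Q_n^B(e^{i\pi}\bar\sigma)=\overline{Q_n^B(\sigma)}. \tag{8}
$$

The reason for adding the two operators appears in the variable $w=f(x)$. The two lines map onto the rays $w=a\mp re^{i\alpha}$, $r\ge0$. Since $G_{-\sigma}=-G_\sigma$, we find for $0\le\alpha<\pi$

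$$
(\mathcal M_\sigma\phi)(y)=\int_{a-e^{i\alpha}\infty}^{a+e^{i\alpha}\infty}dw\,G_\sigma(y-w)\,(P\phi)(w). \tag{9}
$$

For $\mathcal L_\sigma$ alone, the contour ends at the critical value $a$. The second term of (7) removes this endpoint.

We next derive a rough bound, uniform in $\alpha$. On the two lines set $r=|f(x)-a|$ and $\omega=e^{-r^2/4|\sigma|^2}$, and use the norm $\|\omega\phi\|_{L^2(|dx|)}$. The Taylor expansion $G_\sigma(y-w)=\sum_my^mg_m(w)$ writes $\mathcal M_\sigma$ as a sum of rank one operators. On the contour,

$$
-\operatorname{Re}\big[e^{-2i\alpha}(y-w)^2\big]\le C(1+|y|^2)-\tfrac34r^2 .
$$

Cauchy's estimate on the circle $|y|=|\sigma|\sqrt m$ then gives

$$
\|(g_m\circ f)/\omega\|_{L^2}\le e^{C/|\sigma|^2}\Big(\frac{C_0}{|\sigma|\sqrt m}\Big)^m
$$

for a fixed $C_0$, the last factor being 1 when $m=0$.

Take $\lambda=1/2C_0$ in the inequality $|x|^m\le(\lambda|\sigma|\sqrt m)^me^{|x|^2/2\lambda^2|\sigma|^2}$. Since $k\ge2$, we have $|x|^2/\lambda^2\le C+r^2/4$ on the lines. Thus $\|\omega x^m\|_{L^2}\le e^{C/|\sigma|^2}(\lambda|\sigma|\sqrt m)^m$, and the $m$th rank one operator has norm at most $e^{C/|\sigma|^2}2^{-m}$.

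It follows that $\mathcal M_\sigma$ is trace class. Summing the rank one expansion shows that its traces are the integrals above, and

$$
s_m(\mathcal M_\sigma)\le e^{C/|\sigma|^2}2^{-m},\qquad |Q_n^B(\sigma)|\le e^{Cn/|\sigma|^2}q^{n^2}. \tag{10}
$$

Our next task is to remove the factor $e^{C/|\sigma|^2}$. It will suffice to do so near the two directions $\alpha_0=0$ and $\alpha_0=\pi/2$.

## V. Choice of integration contours

For each $\alpha_0$ we choose a compact convex set $K\subset\{\operatorname{Re}w<a\}$ with $[-1,1]$ in its interior, and two points $w_\pm\notin K$. The rays $w=w_\pm\pm re^{i\alpha_0}$, $r\ge0$, will be called the *tails*. Let $X$ be the set of their preimages $\pm\psi(w)$. For $x\in X$, let $r(x)$ be the value of $r$ at $f(x)$.

For $y\in K$, the contour $\Gamma(y)$ comes in along one tail, follows the segments $w_-\to y\to w_+$, and leaves along the other tail. We require three properties.

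**(a)** The maps $\pm\psi$ send the convex hull $W$ of $K\cup\{w_-,w_+\}$ into the interior of $K$.

**(b)** For some $\gamma<\pi/4$, the segments of every $\Gamma(y)$ make an angle at most $\gamma$ with $e^{i\alpha_0}$.

**(c)** For each tail there are constants $A$, $\kappa$ and $\beta<\pi/4$ with

$$
A\cos2\beta>1,\qquad A\kappa^2<\tfrac12,
$$

such that every preimage $x\notin K$ of a point of that tail has a *base point* $x^*\in K$. This means that $|x-x^*|\le\kappa\,r(x)$, and that the segments of $\Gamma(x^*)$ make an angle at most $\beta$ with $e^{i\alpha_0}$.

### The direction $\alpha_0=\pi/2$

Let $K$ be the disk $|y|\le R$, with $1<R<a$ and $R^2<9/8$, and let $w_\pm=\pm i\sqrt3$. On $W$ we have $|a-w|\le a+R<bR^k$, which is (a).

Property (b) holds with $\sin\gamma=R/\sqrt3$, so that $\cos2\gamma>1/4$.

On the tails $|a-w|\le b+r$. Hence $|x|\le(1+r/b)^{1/k}\le1+r/4$. Radial projection onto $K$ gives (c), with $A=4$, $\kappa=1/4$ and $\beta=\gamma$.

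### The direction $\alpha_0=0$

A disk violates (b) when $a$ is close to 1. We use instead the lens

$$
\mathcal D_\gamma[u,v]=\Big\{w:\ \Big|\arg\frac{w-u}{v-w}\Big|\le\gamma\Big\}\cup\{u,v\}.
$$

It is convex, and bounded by two circular arcs that meet the real axis at angle $\gamma$. It contains the lens over any subinterval of $[u,v]$, and contains it in its interior if the subinterval lies in $(u,v)$.

These lenses are the Poincaré neighborhoods of one-dimensional dynamics [16]. They are the neighborhoods of $(u,v)$ in the hyperbolic metric of $(\mathbb C\setminus\mathbb R)\cup(u,v)$. The principal $k$th root maps the slit plane over $(0,v)$ into the slit plane over $(0,v^{1/k})$. By the Schwarz lemma it maps $\mathcal D_\gamma[0,v]$ into $\mathcal D_\gamma[0,v^{1/k}]$.

Choose $1<R<a$ and $R'>R$ such that

$$
\psi(-R')<R,\qquad R'-1\le\tfrac12(kb-4)(a-1). \tag{11}
$$

This is possible because $\psi(-R)<R$ and $kb>4$. The second condition is used only in Sec. VIII. Put

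$$
K=\mathcal D_\gamma[-R,R],\qquad w_-=-R',\qquad w_+=a,
$$

with $\gamma<\pi/4$ to be fixed below. Then $W\subset\mathcal D_\gamma[-R',a]$, which gives (b). Also $\psi(W)\subset\mathcal D_\gamma[0,\psi(-R')]$, which gives (a) because $K=-K$.

The preimages of the left tail are real, and $|\psi'|<1/4$ on that tail. So (c) holds there with $x^*=\pm R$, $\beta=0$, $A=2$ and $\kappa=1/4$.

The preimages of the right tail are $x=\pm\rho e^{-i\theta}$, with $\theta=\pi/k$ and $r=b\rho^k$. Set

$$
p=\sin\theta,\qquad \tau=p+\sqrt{1+p^2}.
$$

These rays leave $\mathcal D_{\pi/4}[-1,1]=\{|x|^2+2|\operatorname{Im}x|\le1\}$ at $\rho=1/\tau$. Take $\rho_*$ slightly below $1/\tau$. Then take $\gamma$ so close to $\pi/4$ that the points $x^*=\pm\rho_*e^{-i\theta}$ belong to $K$.

The slopes of the segments through $x^*$ are smaller in modulus than $p/(\tau-\cos\theta)$. This is at most $1/(1+p)$, because $\sqrt{1+p^2}-\sqrt{1-p^2}\ge p^2$. Thus $\tan\beta<1/(1+p)$, and $A\cos2\beta>1$ holds with

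$$
A=1+\frac{2}{p(2+p)} .
$$

We may take

$$
\kappa=\max_{\rho\ge\rho_*}\frac{\rho-\rho_*}{b\rho^k}=\frac{(1-1/k)^{k-1}}{b\,k\,\rho_*^{\,k-1}} .
$$

Since $b>2$, the condition $A\kappa^2<1/2$ holds for $\rho_*$ close to $1/\tau$, provided that

$$
Z_k=\frac{A}{k^2}\Big[\tau\Big(1-\frac1k\Big)\Big]^{2k-2}<2 .
$$

Substitution gives $Z_2<0.7$, $Z_4<1.2$, $Z_6<1.5$ and $Z_8<1.5$. For $k\ge10$ we have $p(2+p)\ge2\theta$, $\tau\le e^\theta$ and $(1-1/k)^{k-1}\le0.9^9$, so

$$
Z_k\le0.9^{18}\,e^{2\pi}\Big(\frac1{k^2}+\frac1{\pi k}\Big)e^{-2\pi/k}.
$$

The right side decreases for $k\ge10$ and is below $1.8$ at $k=10$. This proves (c) for all even $k$ and all $a>1$.

### The Gaussian kernel on these contours

Let $y\in K\cup X$. If $y\in K$, we take $y^*=y$, $\beta=\gamma$, and any fixed $A$ with $A\cos2\gamma>1$. For $w\in\Gamma(y^*)$ write

$$
e^{-i\alpha_0}(y-y^*)=v_1+iv_2,\qquad e^{-i\alpha_0}(w-y^*)=u_1+iu_2=\pm(\ell e^{i\varphi}+r).
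$$

Here $|\varphi|\le\beta$, $\ell$ is the distance traveled along the segment, and $r$ is the distance traveled along the tail. The elementary inequalities

$$
-(v_1-u_1)^2\le Av_1^2-\frac{A}{A+1}u_1^2,\qquad (v_2-u_2)^2\le Av_2^2+\frac{A}{A-1}u_2^2,
$$

together with $u_1^2\ge\ell^2\cos^2\beta+r^2$ and $u_2^2\le\ell^2\sin^2\beta$, give

$$
-\operatorname{Re}\big[e^{-2i\alpha_0}(y-w)^2\big]\le A|y-y^*|^2-\frac{A}{A+1}r^2-\frac{A(A\cos2\beta-1)}{A^2-1}\ell^2 .
$$

Now $A/(A+1)>1/2$, and the first term is controlled by (c). Replacing $\alpha_0$ by $\alpha$ changes the left side by at most $6|\alpha-\alpha_0|(|y-y^*|^2+\ell^2+r^2)$. Hence there are $c_1>0$ and a small $\eta>0$, with $\gamma+\eta<\pi/4$, such that for $|\alpha-\alpha_0|\le\eta$

$$
-\operatorname{Re}\big[e^{-2i\alpha}(y-w)^2\big]\le\big(\tfrac12-c_1\big)r(y)^2-\big(\tfrac12+c_1\big)r^2-c_1\ell^2 . \tag{12}
$$

For $y\in K$ the first term on the right may be omitted. For $w$ on a tail, $\ell\ge\ell_0$, where $\ell_0>0$ is the distance from $K$ to $\{w_-,w_+\}$.

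## VI. Weak noise expansion with remainder

Let $|\alpha-\alpha_0|\le\eta$. By (a), we can choose the set $\Omega$ of Sec. III to contain $\pm\psi(W)$. Fix a small $\delta$ with $0<\delta<c_1\ell_0^2/2$, and redefine the weight on $X$ as

$$
\omega(x)=\exp\Big(-\frac{r(x)^2/2+\delta}{2|\sigma|^2}\Big).
$$

We realize $\mathcal M_\sigma$ on the $\sigma$-independent space $\mathcal H=\mathcal A(K)\oplus L^2(X)$. To a pair $(\phi,u)$ we associate the entire function

$$
\Phi(y)=\int_{w_-}^{w_+}dw\,G_\sigma(y-w)(P\phi)(w)+\int_Xdx\,G_\sigma(y-f(x))\frac{u(x)}{\omega(x)} . \tag{13}
$$

The first path lies in $W$, and $X$ is oriented as the tail part of (9). The operator sends $(\phi,u)$ to $(\Phi|_K,\omega\Phi|_X)$.

The rank one expansion of Sec. IV applies on $\mathcal H$ with the same estimates, so (10) still holds. Its matrix elements $\int dw\,g_{m'}(w)(Px^m)(w)$ are unchanged by the deformation of the contour. The cumulants on $\mathcal H$ are therefore again $Q_n^B(\sigma)$.

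Three of the four blocks of this operator are exponentially small. By (12), the two blocks acting on $u$ have kernels bounded by

$$
\frac{C}{|\sigma|}\exp\Big(-c_1\frac{r(y)^2+r(x)^2+\ell_0^2/2}{2|\sigma|^2}\Big),
$$

with $r(y)$ omitted for the block that maps into $\mathcal A(K)$.

For the block from $\mathcal A(K)$ to $L^2(X)$, we route the first integral of (13) through $y^*$. Along the segments $\int|P\phi|\,|dw|\le C\|\phi\|$, because the singularity of $\psi'$ at $a$ is integrable. By (12), the output is bounded by

$$
\frac{C\|\phi\|}{|\sigma|}\exp\Big(-\frac{c_1r(y)^2+\delta}{2|\sigma|^2}\Big).
$$

All these bounds are square integrable. Consequently

$$
\mathcal M_\sigma=(T_\sigma J\oplus0)+E_\sigma,\qquad \|E_\sigma\|\le Ce^{-c/|\sigma|^2}, \tag{14}
$$

where $T_\sigma:\mathcal A(\Omega)\to\mathcal A(K)$ is given by the first integral of (13).

To expand $T_\sigma$, we route that integral through $y$. By (b), on both segments and on their prolongations,

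$$
|G_\sigma(y-w)|\le C|\sigma|^{-1}e^{-c|y-w|^2/|\sigma|^2}.
$$

Replace $P\phi$ by its Taylor polynomial of degree $2N-1$ at $y$, and prolong the segments to infinity. The resulting integrals are Gaussian moments, and they produce the operators (5).

To bound the error, fix a small radius $\varepsilon$. The Taylor remainder for $|w-y|\le\varepsilon$ and the Taylor polynomial for $|w-y|>\varepsilon$ are both at most $C\|\phi\|(|w-y|/\varepsilon)^{2N}$. The part of the original integral with $|w-y|>\varepsilon$ is at most $Ce^{-c/|\sigma|^2}\|\phi\|$. Since $e^{-c/|\sigma|^2}\le c^{-N}N!\,|\sigma|^{2N}$, we obtain for all $N\ge0$

$$
\Big\|T_\sigma-\sum_{j<N}\sigma^{2j}T_{2j}\Big\|\le C^{N+1}N!\,|\sigma|^{2N}. \tag{15}
$$

We now pass to the cumulants, and first show that $E_\sigma$ is negligible. By (10) and (14), $s_m(E_\sigma)$ is bounded both by $Ce^{-c/|\sigma|^2}$ and by $e^{C/|\sigma|^2}q^m$. A weighted geometric mean of these bounds gives

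$$
s_m(E_\sigma)\le Ce^{-c/|\sigma|^2}q^m .
$$

By (4), the $n$th cumulant of $(T_\sigma J\oplus0)+\zeta E_\sigma$ is then at most $C^nq^{n^2}$ throughout the disk $|\zeta|\le e^{c/|\sigma|^2}$. It is a polynomial in $\zeta$, so the Schwarz lemma yields

$$
|Q_n^B(\sigma)-Q_n(T_\sigma J)|\le C^nq^{n^2}e^{-c/|\sigma|^2}.
$$

Next, in $Q_n(T_\sigma J)=(-1)^{n+1}\operatorname{tr}[T_\sigma^{\otimes n}J^{\otimes n}\Pi_n]$ we expand one factor at a time. The terms of order below $2N$ give the coefficients $Q_{n,2j}$ of Sec. III. What remains is a sum of at most $n2^{n+N}$ tensor products. Each consists of some factors $T_{2j_1},\dots,T_{2j_i}$, one remainder (15) with $N$ replaced by $N-j_1-\dots-j_i$, and copies of $T_\sigma$. For Gaussian noise $\|T_{2j}\|\le C^{j+1}j!$, so each product has norm at most $C^{n+N}N!\,|\sigma|^{2N}$. Altogether,

$$
\Big|Q_n^B(\sigma)-\sum_{j<N}Q_{n,2j}\,\sigma^{2j}\Big|\le C^{n+N}q^{n^2}N!\,|\sigma|^{2N}. \tag{16}
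$$

So far (16) is proved for $\alpha$ within $\eta$ of $0$ or $\pi/2$. To fill the gap, consider the remainder divided by $\sigma^{2N}$ on the sector $\eta\le\alpha\le\pi/2$, $0<|\sigma|\le1$. It has the following properties:

- On the two edges it is bounded by $C^{n+N}q^{n^2}N!$, as just shown.
- On the arc $|\sigma|=1$ it obeys a bound of the same form, by (6) and (10).
- For fixed $n$ and $N$ it grows at most exponentially in $1/|\sigma|^2$, by (10).

The opening of the sector is less than $\pi/2$, so the Phragmén-Lindelöf principle extends the boundary bound to the interior. The symmetry (8) covers the remaining directions. *The bound (16) holds for all $n\ge1$, $N\ge0$ and $-\eta\le\alpha\le\pi+\eta$.*

For $|\alpha|\le\eta$, the operator $\mathcal L_\sigma$ is obtained by dropping the right tail from the integral (13). It therefore satisfies (14) with the same $T_\sigma$. *The true cumulants $Q_n(\sigma)$ also obey (16) for $|\alpha|\le\eta$.*

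With $N=0$, this says that the true cumulants decay super-exponentially, uniformly in the noise strength. With $N$ a small multiple of $1/\sigma^2$ and cycles up to length $1/\sigma$, it says that the local matrix expansion gives $F(z,\sigma)$ with error $O(e^{-c/\sigma^2})$ for bounded $z$.

## VII. Borel summation of the determinant and the eigenvalues

We use the Watson-Nevanlinna theorem [17]. Let $g(\epsilon)$ be holomorphic in a disk $\operatorname{Re}(e^{i\vartheta}/\epsilon)>1/\epsilon_0$, and suppose that, uniformly there and for all $N$,

$$
\Big|g(\epsilon)-\sum_{j<N}g_j\epsilon^j\Big|\le C^{N+1}N!\,|\epsilon|^N .
$$

Then $\sum_jg_jt^j/j!$ converges near $t=0$ and continues analytically along the ray $\arg t=\vartheta$. Its Borel integral along that ray converges to $g$ in the disk.

Multiply (16) by $|z|^n$ and sum over $n$, which is allowed for every $z$ because of the factor $q^{n^2}$. The hypothesis of the theorem then holds for $\epsilon=\sigma^2$, $\epsilon_0=1$ and every $\vartheta$ with $|\vartheta-\pi|\le\pi/2+2\eta$. Define

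$$
B(z,t)=1-\sum_{n\ge1}\sum_{j\ge0}Q_{n,2j}\,z^n\frac{t^j}{j!} .
$$

This function is built from the local matrices alone. We have proved our main result.

*For every map (2) and every $z\in\mathbb C$, the series $B(z,t)$ converges near $t=0$. It continues analytically along every ray $\arg t=\vartheta$ with $|\vartheta-\pi|\le\pi/2+2\eta$, and*

$$
\frac1{\sigma^2}\int_0^{e^{i\vartheta}\infty}dt\,e^{-t/\sigma^2}B(z,t)=\det\big(1-z(\mathcal L_\sigma+\mathcal L_{e^{-i\pi}\sigma})\big) \tag{17}
$$

*whenever $|2\alpha-\vartheta|<\pi/2$ and $\operatorname{Re}(e^{i\vartheta}/\sigma^2)>1$.*

Physical noise is included: for real $\sigma>0$ with $\sigma^2<\sin2\eta$, take $\vartheta=\pi/2-2\eta$. The mirror image of this ray gives the complex conjugate sum.

Call the right side of (17) $F^B(z,\sigma)$, and let $\nu_0$ be a simple nonzero eigenvalue of the noiseless problem. On a small circle around $1/\nu_0$, the function $F^B$ is bounded away from zero for small $|\sigma|$. It has exactly one zero inside the circle, namely

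$$
\frac1{\nu^B(\sigma)}=\frac1{2\pi i}\oint dz\,z\,\frac{\partial_zF^B}{F^B}.
$$

Remainder bounds of the form $C^{N+1}N!\,|\epsilon|^N$ on a sector are preserved by products and by reciprocals of functions with nonzero limit, after an arbitrarily small narrowing of the sector [18]. They are also preserved by integration over the circle. Hence *the perturbation series $\sum_j\nu_{2j}\sigma^{2j}$ of every simple nonzero eigenvalue is Borel summable, and its sum $\nu^B(\sigma)$ is an eigenvalue of $\mathcal M_\sigma$.*

The true eigenvalue $\nu(\sigma)$ has the same asymptotic series. By (14), applied to both operators, $\nu-\nu^B=O(e^{-c/\sigma^2})$ for real $\sigma$. We now examine this difference for the leading eigenvalue.

## VIII. Nonperturbative correction to the leading eigenvalue

Let $\sigma>0$ be small, and use the space $\mathcal H$ for $\alpha_0=0$. By the Ruelle-Perron-Frobenius theorem [19], the leading eigenvalue $\nu_0$ of $T_0J$ is positive, simple and strictly dominant. Its left eigenvector is a probability measure $\mu$ whose support is the repeller. Its eigenfunction $\phi_0$ is positive on the repeller, and hence, by iteration of $P\phi_0=\nu_0\phi_0$, on all of $[-1,1]$.

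The operators $\mathcal L_\sigma$ and $\mathcal M_\sigma$ both tend to $T_0J\oplus0$ in norm, and they differ by $O(e^{-c/\sigma^2})$. Their leading eigenvectors come from entire functions $\phi$ and $\phi^B$. We normalize these, and $\phi_0$, to equal 1 at the origin. In $\mathcal H$ they tend to $\phi_0\oplus0$ and differ by $O(e^{-c/\sigma^2})$.

The operator $\mathcal L_\sigma$ also acts on $L^2(\mathbb R,\omega^2dx)$, where we set $\omega=1$ on the interval between the preimages of the left tail. There it is compact, has the same traces, and has a strictly positive kernel. Jentzsch's theorem [20] says that the spectral radius of such an operator is a simple eigenvalue with positive left and right eigenfunctions. So $\nu>0$, $\phi$ is real on $\mathbb R$, and there is a left eigenfunction $\chi>0$. We normalize it by $\int\chi=1$.

Integration against $\chi$ is a bounded left eigenvector on $\mathcal H$, so it converges in norm to $\mu\oplus0$. This has three consequences:

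- $\int\chi\phi\to\mu(\phi_0)>0$.
- The $L^2$ norm of $\chi/\omega$ over the preimages of the left tail stays bounded.
- The moments of $\chi$ converge to those of $\mu$. Hence $\chi\,dy\to\mu$ weakly, and each neighborhood of $y=1$ keeps a mass bounded away from zero.

Now apply $\int dy\,\chi(y)$ to the equation $\mathcal M_\sigma\phi^B=\nu^B\phi^B$. With $\theta=\pi/k$ and $r=b\rho^k$, this gives the exact relation

$$
(\nu-\nu^B)\int\chi\phi^B=e^{-i\theta}\int dy\,\chi(y)\int_{-\infty}^\infty d\rho\;G_\sigma(a-y+r)\,\phi^B(\rho e^{-i\theta}). \tag{18}
$$

The weight multiplying $\phi^B$ in the double integral is positive. We show that the integral is concentrated at $\rho=0$. Put $d=(a-1)/2$, split the $y$ integral at $1+d$, and define

$$
h(\rho)=\int_{-\infty}^{1+d}dy\,\chi(y)\,G_\sigma(a-y+r),\qquad I=\int_{-\infty}^\infty h(\rho)\,d\rho .
$$

In the region $|y-1|<d/4$, $r<d/4$ we have $a-y+r<5d/2$. This region alone gives

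$$
I\ge c\,e^{-25d^2/8\sigma^2}. \tag{19}
$$

Consider first $y=1+d+v$ with $v\ge0$. By (11), such a point is a preimage of the left tail, with

$$
r(y)\ge kb(y-1)-(R'-1)\ge4(d+v).
$$

We write this part of (18) as a kernel acting between $\chi/\omega$ and $\omega\phi^B$. The exponent of the kernel is $-1/2\sigma^2$ times

$$
(d+r-v)^2+\tfrac12r(y)^2-\tfrac12r^2\ \ge\ 8d^2+5v^2+\tfrac14r^2,
$$

where we used $3v^2+(d+r-v)^2\ge\frac34r^2$. By the Cauchy-Schwarz inequality this part is $O(\sigma^{-1}e^{-4d^2/\sigma^2})$. In view of (19), it is $O(e^{-c/\sigma^2})\,I$.

In the remaining part $a-y\ge d$. Therefore

$$
h(\rho)\exp\Big(\frac{rd+r^2/2}{\sigma^2}\Big)\quad\text{is nonincreasing in }|\rho| . \tag{20}
$$

In particular, $h$ is a nonincreasing function of $|\rho|$ times $e^{-bd\rho^k/\sigma^2}$. The mean of $\rho^2$ with weight $h$ is thus at most its mean with weight $e^{-bd\rho^k/\sigma^2}$. Also $I\ge2\sigma h(\sigma)$. Combining these facts with (20), we get

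$$
\int\rho^2h(\rho)\,d\rho\le C\sigma^{4/k}I,\qquad h(\rho)\le\frac{CI}{\sigma}e^{-r^2/2\sigma^2}\quad\text{for }|\rho|\ge\sigma. \tag{21}
$$

Fix $\rho_1>0$ so that the disk $|x|\le\rho_1$ lies in the interior of $K$. The constant $\delta$ in the weight may be taken below $(b\rho_1^k)^2/4$. The second bound in (21) then gives $h/\omega\le CI\sigma^{-1}e^{-r^2/8\sigma^2}$ for $|\rho|>\rho_1$. So this range contributes $O(e^{-c/\sigma^2})\,I$, both to (18) and to $I$.

For $|\rho|\le\rho_1$ only the even part of $\phi^B$ contributes, and it equals $1+O(\rho^2)$ uniformly in $\sigma$. By the first bound in (21), the double integral in (18) is $I\,[1+O(\sigma^{4/k})]$. Finally, $\int\chi\phi^B=\int\chi\phi+O(e^{-c/\sigma^2})$. With the positive number $\Delta=I/\int\chi\phi$, we conclude that *for every map (2) and all small $\sigma>0$,*

$$
\nu-\nu^B=e^{-i\pi/k}\,\Delta\,\big[1+O(\sigma^{4/k})\big],\qquad e^{-(a-1)^2/\sigma^2}\le\Delta\le e^{-c/\sigma^2}. \tag{22}
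$$

The lower bound follows from (19), and the upper bound from the end of Sec. VII.

In particular $\operatorname{Im}\nu^B>0$. The perturbation series must then diverge, since its coefficients are real. Eliminating $\Delta$ expresses the true eigenvalue through the Borel sum alone:

$$
\nu=\operatorname{Re}\nu^B+\Big[\cot\frac\pi k+O(\sigma^{4/k})\Big]\operatorname{Im}\nu^B . \tag{23}
$$

For $k=2$ the bracket is in fact $O(e^{-c/\sigma^2})$. Indeed, on $|x|\le\rho_1$ we may replace $\phi^B$ by $\phi$ with an exponentially small error, and the even part of $\phi$ is real on the imaginary axis.

For the logistic map, taking the real part of the Borel sum thus removes the leading nonperturbative error. For the quartic map it does not: the true eigenvalue lies above the real part by $\operatorname{Im}\nu^B\,[1+O(\sigma)]$.

## IX. Summary and outlook

We have shown that the cycle expansions of the local matrix method converge super-exponentially at every order in the noise. For the unimodal repellers (2) with Gaussian noise, the full series for the spectral determinant is Borel summable, and so is the series for each simple nonzero eigenvalue. The sum is given exactly by (17). It differs from the true determinant because the physical integration contour ends at the critical value, while the contour selected by the periodic orbits runs past it. For the leading eigenvalue, eq. (23) corrects for this with a coefficient that depends only on the order of the critical point.

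Equation (23) can be compared with the fits of ref. [8]. In the units of that paper, the nonoscillating part of the late terms is $0.0455\,(j-1.29)!\,\sigma_0^{-2j}$, with $\sigma_0^{-2}\approx32.3$. Such terms correspond to an imaginary part $0.0455\,\pi(\sigma/\sigma_0)^{0.58}e^{-\sigma_0^2/\sigma^2}$, whose prefactor is about $0.10$ at $\sigma=0.1$. The excess of the true eigenvalue was fitted there, independently, as $0.09\,e^{-\sigma_0^2/\sigma^2}$. Their ratio is close to $\cot(\pi/4)=1$. This comparison is only indicative, because ref. [8] sums a fitted series along the real axis, whereas our ray lies near the imaginary axis.

We have not located the singularities of $B(z,t)$ in the remaining sector $|\arg t|<\pi/2-2\eta$. They should be governed by the generalized periodic orbits of ref. [7]. Our proof of summability also uses the global form of the map (2). Its extension to maps with several critical points, and to higher dimensions, is left open.
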